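# A short proof of the Hopf-type formulas with cyclic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group without $n$-torsion. Golub, Ionin and Mukoseev showed that the limit of $\gamma_nR/[\gamma_nR,F]$ over the free presentations $G=F/R$ is $H_4(G;\mathbb Z/p)$ when $n=p$ is prime, and $H_6(G;\mathbb Z/2)$ when $n=4$. Their proof imports the torsion computations of Hartley and Stöhr. We give a direct proof that does not use those computations and treats every $n$ at once. We also give short proofs of their other main formulas.

## 1. Results

Limits and their derived functors $\lim^i$ are taken over the category of free presentations $R\rightarrowtail F\twoheadrightarrow G$ of a fixed group $G$. We write $\mathbf f\subset\mathbb ZF$ and $\mathbf g\subset\mathbb ZG$ for the augmentation ideals, and $L^n,\Lambda^n,S^n$ for the Lie, exterior and symmetric powers. A group has *no $n$-torsion* if $g^n=1$ implies $g=1$.

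**Theorem 1.** *Let $n\ge2$, and let $G$ have no $n$-torsion. Then*
$$
\lim\frac{\gamma_nR}{[\gamma_nR,F]}\cong
\begin{cases}
H_{2k+2}(G;\mathbb Z/p)&\text{if } n=p^k,\ p\text{ prime},\\
0&\text{if } n\text{ is not a prime power.}
\end{cases}
$$
*For each presentation, this limit is the torsion subgroup of $\gamma_nR/[\gamma_nR,F]$.*

**Previous results.** The limit was found for $n=2,3$ by Ivanov and Mikhailov [IM], and for $n$ prime and $n=4$ by Golub, Ionin and Mukoseev [GIM]. The proof in [GIM] shows that the limit is torsion and then quotes the torsion subgroup from the literature. That subgroup had been computed in separate papers:

- for $n$ prime, by Stöhr [S1] and Hartley–Stöhr [HS];
- for $n=4$, by Stöhr [S2];
- for $n$ not a prime power, by Johnson–Stöhr [JS].

**What is new.** Our proof replaces both the argument of [GIM] and the computations it quotes. Section 2 removes $G$ from the problem, leaving one complex of abelian groups for each $n$. Section 3 computes its cohomology. The tools are the Dold–Kan correspondence, Shapiro's lemma, the basic theory of free Lie rings, and the Koszul complex of a regular sequence. To my knowledge, the cases $n=p^k$ with $k\ge2$ and $n\ne4$ are also new as statements.

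Section 4, which is not needed for Theorem 1, proves the other formulas displayed in [GIM, §1.1] and the theorem of [GIM] on free modules. To state them, define the *Kuz'min polynomials* $f_n=f_n^{(p)}(z)$, for $n\ge2$, by
$$
f_p=z^2,\qquad f_n=z^2f_{n-p}+f_{n/p}\quad(p\mid n,\ n>p),\qquad f_n=zf_{n-1}\quad(p\mid n-1),
$$
and $f_n=0$ otherwise. For $f=\sum a_jz^j$ put $fH_s=\bigoplus_jH_{s+j}^{\oplus a_j}$.

**Theorem 2.** *Let $n\ge2$ and let $M$ be a $G$-module. Suppose that for each prime $q\le n$, either $G$ has no $q$-torsion or $q$ acts invertibly on $M$. Then for all $i\ge0$,*
$$
{\lim}^i(\Lambda^nR_{ab}\otimes M)_G\cong H_{n-i}(G;S^n\mathbf g\otimes M).
$$
*If $i<n$ and $M$ is torsion-free, this group is $\bigoplus_pf_n^{(p)}H_{n-i}(G;M/pM)$. In particular, it is then killed by $n(n-1)$.*

**Theorem 3.** *For $n\ge2$, the group $\lim H_n(F/\gamma_2R)$ is torsion. Its $p$-primary part is $0$ if $p\nmid n$. It is $f_n^{(p)}H_n(G;\mathbb Z/p)$ if $p\mid n$ and $G$ has no $p$-torsion.*

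**Theorem 4.** *(a) Let $\mathcal C$ be a category with binary coproducts in which all hom-sets are nonempty. For any functor $U\colon\mathcal C\to\mathsf{Set}$ and any commutative ring $\Bbbk$, we have $\lim\Bbbk[U]=\Bbbk[\lim U]$ and $\lim^i\Bbbk[U]=0$ for $i>0$.*

*(b) Let $\mathbf r_m=(\gamma_mR-1)\mathbb ZF$. For $m\ge2$ and $k\ge1$,*
$$
{\lim}^1(\mathbf r_m^k\mathbf f+\mathbf f\mathbf r_m^k)\cong\lim H_{2k}(F/\gamma_mR),\qquad
{\lim}^1(\mathbf r_m^{k+1}+\mathbf f\mathbf r_m^k\mathbf f)\cong\lim H_{2k+1}(F/\gamma_mR).
$$

In [GIM], the first formula of Theorem 2 is proved for $i\le1$, $\mathbb Z$-free $M$, and $G$ without $n!$-torsion. Theorem 3 is deduced there, for odd $p$ and $G$ without $n!$-torsion, from theorems of Kuz'min [Ku] and Kovács–Kuz'min–Stöhr [KKS]. We do not use those theorems.

## 2. Removing the group

**Limits.** For a category $\mathcal C$ as in Theorem 4(a), a functor $\mathcal F\colon\mathcal C\to\mathsf{Ab}$ and any object $c$,
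$$
{\lim}^i\mathcal F=H^i\big(\mathcal F(c^{\sqcup(\bullet+1)})\big).\tag{1}
$$
This is [IMP, Theorem 2.12]. In particular, $\lim^i$ commutes with localization.

Theorem 1 needs only the case $i=0$, which says that $\lim\mathcal F$ is the equalizer of $\mathcal F(c)\rightrightarrows\mathcal F(c\sqcup c)$. This case is immediate, also for functors to sets. An element of $\mathcal F(c)$ extends, uniquely, to a compatible family exactly when any two morphisms $c\to c'$ agree on it, and any such pair factors through $c\sqcup c$.

**Functors of complexes.** In this section, complexes are bounded cochain complexes in degrees $\ge0$, and $A[-j]$ is $A$ placed in degree $j$. Let $N$ be normalization, given by the common kernel of the codegeneracies, and let $K$ be its Dold–Kan inverse. For $T\in\{L^n,\Lambda^n,S^n\}$ and a complex $C$ of free abelian groups, put
$$
T\langle C\rangle=N\,T(KC).
$$
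This is a bounded complex with $T(C^0)$ in degree $0$. The construction preserves homotopy equivalences [DP]. It therefore takes quasi-isomorphisms to homotopy equivalences over $\mathbb Z$.

Hyperhomology is indexed so that $\mathbb H_s(G;A[-j])=H_{s+j}(G;A)$.

There are natural maps $T\to\otimes^n\to T$ whose composite is multiplication by $e$. Here $e=n$ for $L^n$, by the Dynkin–Specht–Wever theorem [MKS, Ch. 5], and $e=n!$ for $\Lambda^n$ and $S^n$. Let $M$ be a $G$-module, and assume:

$(*)$ *For each prime $q\mid e$, either $G$ has no $q$-torsion or $q$ acts invertibly on $M$.*

**Lemma 5.** *Let $C$ be a complex of $G$-modules, with $C^0$ free over $\mathbb Z$ and $C^j$ free over $\mathbb ZG$ for $j>0$. Put $X=T\langle C\rangle\otimes M$. Then $H_s(G;X^j)=0$ for $s,j>0$. Consequently*
$$
\mathbb H_{-i}(G;X)=H^i(X_G)\quad(i\ge0),\qquad \mathbb H_s(G;X)=H_s(G;X^0)\quad(s>0).
$$

*Proof.* We have $(KC)^j=C^0\oplus\mathbb ZY$ for a free $G$-set $Y$, and $T\langle C\rangle^j$ is a direct summand of the $G$-module
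$$
W=\ker\big(T(C^0\oplus\mathbb ZY)\to T(C^0)\big).
$$
With $\otimes^n$ in place of $T$, the module $W\otimes M$ is induced from the trivial subgroup. Hence $e$ kills $H_s(G;W\otimes M)$.

Now grade $W$ by multidegree in the letters $Y$ (compare [HS]). The group $G$ permutes the components. The stabilizer of a multidegree acts freely on its finite nonempty support, so it is finite. By Shapiro's lemma, $H_s(G;W\otimes M)$ is a sum of positive-degree homology groups of finite subgroups of $G$. By $(*)$, it has no $q$-torsion for any $q\mid e$. So it is zero.

Finally, filter $X$ by degree. The spectral sequence $H_s(G;X^j)\Rightarrow\mathbb H_{s-j}(G;X)$ lies on the two half-axes $s=0$ and $j=0$. Its only possible differential is that of $X_G$. ∎

The relation sequence is
$$
0\to R_{ab}\to P\to\mathbb ZG\to\mathbb Z\to0,
$$
where $P=\mathbb ZG\otimes_{\mathbb ZF}\mathbf f$ is free. Consider the following complexes, both starting in degree $0$:
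$$
C'=[R_{ab}\to P],\qquad C=[R_{ab}\to P\to\mathbb ZG].
$$

**Proposition 6.** *Assume $(*)$. Then*
$$
{\lim}^i(TR_{ab}\otimes M)_G\cong\mathbb H_{-i}(G;T\langle C'\rangle\otimes M).\tag{2}
$$
*If $M$ is torsion-free, then*
$$
\lim(TR_{ab}\otimes M)_G\cong\bigoplus_jH_j\big(G;H^j(T\langle\mathbb Z[-2]\rangle)\otimes M\big),\tag{3}
$$
*and this limit contains the torsion subgroup of $(TR_{ab}\otimes M)_G$.*

*Proof.* Coproducts of presentations are free products, and $P$ turns them into direct sums. So the relation modules of $c^{\sqcup(\bullet+1)}$ form the cosimplicial module
$$
\ker(P^{\oplus(\bullet+1)}\to\mathbf g).
$$
The normalization of $P^{\oplus(\bullet+1)}$ is $[P\xrightarrow{1}P]$, so this kernel is $KC'$. Now (1) and Lemma 5 give (2).

Put $X=T\langle C\rangle\otimes M$. Since $KC$ and $KC'$ agree in degrees $0$ and $1$, the limit is
$$
\ker(X^0_G\to X^1_G)=\mathbb H_0(G;X).
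$$
The augmentation $C\to\mathbb Z[-2]$ is an equivariant quasi-isomorphism, so this group is $\mathbb H_0(G;T\langle\mathbb Z[-2]\rangle\otimes M)$. The complex $T\langle\mathbb Z[-2]\rangle$ consists of free abelian groups with trivial $G$-action. It therefore maps quasi-isomorphically to its cohomology, which proves (3).

For any prime $q$, Lemma 5 applied to $M/qM$ gives $H_1(G;X^1/qX^1)=0$. Thus $X^1_G$ is torsion-free, and all torsion in $X^0_G$ lies in the kernel above. ∎

## 3. Lie powers of $\mathbb Z[-2]$

By the Magnus–Witt theorem [MKS, Ch. 5], $\gamma_nR/[\gamma_nR,F]=(L^nR_{ab})_G$. So Theorem 1 follows from Proposition 6, with $M=\mathbb Z$, and the next statement.

**Proposition 7.** *Let $n\ge2$. If $n=p^k$, the cohomology of $L^n\langle\mathbb Z[-2]\rangle$ is $\mathbb Z/p$, concentrated in degree $2k+2$. If $n$ is not a prime power, the complex is acyclic.*

The cohomology is finitely generated, so we fix an arbitrary prime $p$ and work over $\mathbb Z_{(p)}$. We will resolve the dual of $L^n$ by the indecomposables of the shuffle algebra. All of these but the first turn out to be acyclic.

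### Step 1. The shuffle algebra

In $\mathbb Q[x]$ put $x_0=x$ and $x_i=x_{i-1}^p/p$. By Legendre's formula, the monomials $\prod x_i^{a_i}$ with all $a_i<p$ are, up to units, the divided powers $x^a/a!$. So the divided power algebra has the presentation
$$
\Gamma[x]=\mathbb Z_{(p)}[x_0,x_1,\dots]\big/(px_i-x_{i-1}^p:\ i\ge1).\tag{4}
$$
The subalgebra generated by $x_0,\dots,x_r$ is presented by the first $r$ relations. Indeed, modulo those relations the monomials with $a_0,\dots,a_{r-1}<p$ span, and they have distinct degrees in $\mathbb Q[x]$.

Let $V$ be a free module of finite rank. The *shuffle algebra*
$$
A=\bigoplus_{m\ge0}A_m,\qquad A_m=(V^*)^{\otimes m},
$$
is the graded dual of the enveloping algebra $\bigoplus V^{\otimes m}$ of the free Lie algebra $L(V)$. We call $m$ the *weight*. Let $I$ be the ideal of positive weights, let $Q=I/I^2$, and let $A^{(m)}$ be the subalgebra generated by the weights $\le m$. All these are functorial in $V$.

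Choose an ordered homogeneous basis of $L(V)$. The Poincaré–Birkhoff–Witt monomials identify the enveloping algebra with $S(L(V))$ as a coalgebra. Hence $A\cong\bigotimes_b\Gamma[b]$, where $b$ runs over the dual basis (compare [Ra]). Thus $A$ has generators $b_i$, of weight $p^i|b|$, and relations $pb_i=b_{i-1}^p$. Two facts follow.

**(i)** $Q=\bigoplus_b\big(\mathbb Z_{(p)}b_0\oplus\bigoplus_{i\ge1}(\mathbb Z/p)\,b_i\big)$.

**(ii)** $A^{(m)}$ is presented by the generators and relations of weight $\le m$. These relations form a regular sequence in any order, because they are homogeneous and reduce modulo $p$, up to sign, to the $p$th powers of distinct variables.

### Step 2. A resolution of $L^n(V)^*$

For $a\in I$ we have $a^p\in pI$, since this holds for the generators. Put $\phi(a)=a^p/p$. Both $\phi(a+a')-\phi(a)-\phi(a')$ and $\phi(aa')=a^p\phi(a')$ lie in $I^2$. So $\phi$ induces natural additive maps $Q_m\to Q_{pm}$, and $\phi(b_i)=b_{i+1}$.

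By (i), the kernel of $\phi$ on $Q$ is $pQ$. Its image is the torsion subgroup, which is also the kernel of $p$. Restriction to $L^n(V)\subset V^{\otimes n}$ identifies $Q_n/\text{torsion}$ with $L^n(V)^*$.

Write $n=p^kl$ with $p\nmid l$. We obtain a natural exact sequence
$$
0\to Q_l\xrightarrow{p}Q_l\xrightarrow{\phi}Q_{pl}\xrightarrow{p}Q_{pl}\xrightarrow{\phi}\cdots\xrightarrow{p}Q_{n/p}\xrightarrow{\phi}Q_n\to L^n(V)^*\to0.\tag{5}
$$
For $k=0$ it reads $Q_n\cong L^n(V)^*$.

### Step 3. $Q_m$ is acyclic for $m\ge2$

Now apply everything degreewise to $V=K(\mathbb Z_{(p)}[-2])$. Then $A$ is a simplicial algebra, and $A_1=V^*$ is the reduced free module on the simplicial sphere $\mathbb S^2=\Delta^2/\partial\Delta^2$.

*Claim. The inclusion $A^{(m)}\subset A$ is a weak equivalence for every $m\ge1$.*

For $m=1$, the inclusion in weight $r$ is the symmetrization map $S^r(A_1)\to A_1^{\otimes r}$. Its source and target are the reduced chains of $(\mathbb S^2)^{\wedge r}/\Sigma_r$ and $(\mathbb S^2)^{\wedge r}$. These spaces are the one-point compactifications of $\mathbb C^r/\Sigma_r\cong\mathbb C^r$ and of $\mathbb C^r$. So both are $2r$-spheres, and the projection between them has degree $r!$. Projection followed by symmetrization is $\sum_{\sigma\in\Sigma_r}\sigma$, which also acts on homology by $r!$. Hence symmetrization is an isomorphism on homology.

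Let $m\ge2$, and suppose the claim holds for $B=A^{(m-1)}$. Put $U=B_m=(I^2)_m$. Then $U\to A_m$ is a weak equivalence of simplicial free modules, hence a simplicial homotopy equivalence.

In each simplicial degree, form the Koszul complexes of the linear map $u\mapsto1\otimes u-u\otimes1$, from $U$ to $B\otimes S(U)$ and from $U$ to $B\otimes S(A_m)$. They fit into a natural diagram
$$
\begin{array}{ccc}
B\otimes S(U)\otimes\Lambda^*U&\longrightarrow&B\\
\downarrow&&\downarrow\\
B\otimes S(A_m)\otimes\Lambda^*U&\longrightarrow&A^{(m)}.
\end{array}
$$

Both rows are resolutions. In the top row, the elements $1\otimes u-u\otimes1$ simply eliminate the polynomial variables. For the bottom row, $A_m$ has a basis consisting of the generators $b_i$ of weight $m$ and the other monomials $w$ of weight $m$ with exponents $<p$. By (i), $U$ has a basis consisting of these $w$ and the elements $pb_i$ with $i\ge1$. The elements $1\otimes w-w\otimes1$ eliminate the variables $w$. The remaining elements are exactly the defining relations of weight $m$. By (ii), the whole sequence is regular, with quotient $A^{(m)}$.

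The left vertical map is a simplicial homotopy equivalence in each Koszul degree, since $S(U)\to S(A_m)$ is one. So $B\to A^{(m)}$ is a weak equivalence, and the claim follows.

In particular, $Q_m=A_m/A^{(m-1)}_m$ is acyclic for $m\ge2$.

### Conclusion

If $l>1$, every $Q$ in (5) is acyclic, and so is $L^n(V)^*$.

If $l=1$, then (5) is an exact sequence from $Q_1/pQ_1$ to $L^n(V)^*$ with $2k-1$ acyclic terms in between. The homology of $Q_1/pQ_1$ is $\mathbb Z/p$ in degree $2$. So that of $L^n(V)^*$ is $\mathbb Z/p$ in degree $2k+1$. By universal coefficients, the cohomology of $L^n(V)$ is $\mathbb Z/p$ in degree $2k+2$.

This proves Proposition 7 and Theorem 1. ∎

## 4. The other formulas

### 4.1. Proof of Theorem 2

A short exact sequence $0\to E'\to E\to E''\to0$ of free abelian groups gives the exact Koszul sequence
$$
0\to\Lambda^nE'\to\Lambda^{n-1}E'\otimes E\to\cdots\to E'\otimes S^{n-1}E\to S^nE\to S^nE''\to0.\tag{6}
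$$
Apply it to $0\to KC'\to P^{\oplus(\bullet+1)}\to\mathbf g\to0$ and tensor with $M$. The $n$ middle terms are contractible, because $P^{\oplus(\bullet+1)}$ is. So the cohomology of $\Lambda^n\langle C'\rangle\otimes M$ is $S^n\mathbf g\otimes M$, concentrated in degree $n$. (This is the décalage argument of Bousfield and Quillen.) Now (2) gives the first formula.

For the second formula, apply Lemma 5 to $T=S^n$ and the complex $[\mathbf g\to\mathbb ZG]$, which is quasi-isomorphic to $\mathbb Z[-1]$. For $s>0$ and torsion-free $M$, we get
$$
H_s(G;S^n\mathbf g\otimes M)\cong\bigoplus_jH_{s+j}\big(G;H^j(S^n\langle\mathbb Z[-1]\rangle)\otimes M\big).
$$
It remains to show that, over $\mathbb Z_{(p)}$, the cohomology of $S^n\langle\mathbb Z[-1]\rangle$ is an $\mathbb F_p$-vector space with Poincaré polynomial $f_n^{(p)}$.

The cosimplicial ring $S(K\mathbb Z[-1])$ is the cobar complex of the Hopf algebra $\mathbb Z[y]$, with $y$ primitive. Its graded dual is the bar complex of $\Gamma[x]$, which computes $\operatorname{Tor}^{\Gamma[x]}(\mathbb Z_{(p)},\mathbb Z_{(p)})$ after localization.

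We use Tate's resolution [Ta, Theorem 4]. For a polynomial ring modulo a regular sequence without constant terms, it computes this Tor by a complex with an exterior generator of degree $1$ for each variable and a divided power generator of degree $2$ for each relation. The differential sends a relation to its linear part. In each weight only finitely many variables of (4) matter, so we get the complex
$$
\Lambda(u_0,u_1,\dots)\otimes\Gamma[v_1,v_2,\dots],\qquad d=p\,\partial,\qquad \partial v_i^{(a)}=u_iv_i^{(a-1)}.
$$
Here $u_i$ and $v_i$ have weight $p^i$.

The homology of $\partial$ is $\Lambda(u_0)$, so $\partial$ is split exact in each weight $n\ge2$. With the differential $d$, the weight $n$ part is therefore a sum of complexes $\mathbb Z_{(p)}\xrightarrow{p}\mathbb Z_{(p)}$. A summand in degrees $j,j-1$ contributes $\mathbb Z/p$ to $H^j$ of the dual.

The required Poincaré polynomial is thus $h_n(z)/(1+z^{-1})$, where $h_n$ records the ranks in weight $n$:
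$$
h(t)=\sum_nh_n(z)t^n=(1+zt)\prod_{i\ge1}\frac{1+zt^{p^i}}{1-z^2t^{p^i}}.
$$
We have $h_p=z+z^2$ and $(1-z^2t^p)h(t)=(1+zt)h(t^p)$. Comparing coefficients gives the recursion that defines $f_n^{(p)}$. ∎

### 4.2. Proof of Theorem 3

Put $\Phi=F/\gamma_2R$.

**Lemma 8.** *Let $G$ be any group, let $d\ge1$, and put $\Bbbk=\mathbb Z[1/d]$. Then $H_d(\Phi;\Bbbk)$ is torsion-free, and the natural map*
$$
(\Lambda^{d+1}R_{ab})_G\otimes\Bbbk\to H_{d+1}(\Phi;\Bbbk)
$$
*is an isomorphism.*

*Proof.* Let $X$ be the Cayley graph of $G$ with respect to a basis of $F$, viewed as a simplicial set. Let $J_d\subset\mathbb Z[X]$ consist of the combinations with coefficient sum $d$. Since $\pi_*\mathbb Z[X]=H_*X$, each $J_d$ is a $K(R_{ab},1)$.

The equivariant inclusion $X\subset J_1$ induces $R\to R_{ab}$ on fundamental groups. So the homotopy quotient of $J_1$ by $G$ is a $K(\Phi,1)$. Multiplication by $d$ is an equivariant $\Bbbk$-homology equivalence $J_1\to J_d$. Hence
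$$
H_*(\Phi;\Bbbk)=\mathbb H_*(G;D),
$$
where $D$ is the normalized chain complex $C_*(J_d;\Bbbk)$.

The symmetric power $Y_d=X^d/\Sigma_d$ lies in $J_d$ and has dimension at most $d$. A base vertex gives the Steenrod splitting
$$
\mathbb Z[Y_d]=S^d(\mathbb Z\oplus J_0)=\bigoplus_{j\le d}S^j(J_0).
$$
The homology of $S^j(J_0)$ is concentrated in degree $j$. To see this, apply (6) with $E'=R_{ab}$ constant, $E$ contractible, and $E''=K(R_{ab},1)\simeq J_0$. By the Dold–Thom theorem [DT], $\operatorname{colim}_dY_d\to J_0$ is a weak equivalence. Therefore $H_j(Y_d)\to H_j(J_d)$ is an isomorphism for $j\le d$.

Let $\tau_{\ge d+1}D\subset D$ be the canonical truncation. We have shown that
$$
C_*(Y_d;\Bbbk)\oplus\tau_{\ge d+1}D\longrightarrow D
$$
is an equivariant quasi-isomorphism.

A simplex of $Y_d$ is a multiset of size $d$ in a free $G$-set, so its stabilizer has order dividing $d$. Thus $C_*(Y_d;\Bbbk)$ consists of projective $\Bbbk G$-modules, and its hyperhomology is $H_*(Y_d/G;\Bbbk)$. This is torsion-free in degree $d$ and zero in higher degrees. The second summand contributes $0$ in degree $d$ and $H_0(G;\Lambda^{d+1}R_{ab}\otimes\Bbbk)$ in degree $d+1$. ∎

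Take $d=n-1$ in Lemma 8. Theorem 2 with $M=\mathbb Q$ gives $\lim H_n(\Phi)\otimes\mathbb Q=0$, so the limit is torsion.

If $p\mid n$, then $n-1$ is invertible in $\mathbb Z_{(p)}$. Theorem 2 with $M=\mathbb Z_{(p)}$ then gives the stated $p$-primary part.

If $p\nmid n$, Lemma 8 with $d=n$ shows that $H_n(\Phi)$ has no $p$-torsion. Neither does its subgroup $\lim H_n(\Phi)$. ∎

### 4.3. Proof of Theorem 4

**(a)** By (1), it suffices to compute the cohomology of $\Bbbk[X]$ for a cosimplicial set $X$, with differential $\delta=\sum(-1)^id^i$. I believe the result in this form is folklore.

Define $h\colon\Bbbk[X^{j+1}]\to\Bbbk[X^j]$ on basis elements by $h(d^0y)=y$, and $h(x)=0$ if $x\notin\operatorname{im}d^0$. For $x\in X^j$ and $i,j\ge1$ we have
$$
hd^ix=d^{i-1}hx.
$$
If $x=d^0y$, this is the identity $d^id^0=d^0d^{i-1}$. Otherwise both sides vanish, since $d^ix=d^0x'$ would give $x=s^ld^0x'=d^0s^{l-1}x'$ with $l=\min(i,j)$. So $h\delta+\delta h=1$ in positive degrees.

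In degree $0$, the equation $d^1x=d^0x'$ forces $x'=x$. So $h\delta$ kills the basis elements with $d^0x=d^1x$ and fixes all the others. Hence $\ker\delta$ is spanned by the equalizer, which is $\lim U$.

**(b)** Call a functor *null* if all its $\lim^i$ vanish. By (1) and the Eilenberg–Zilber theorem, the tensor product of a $\mathbb Z$-free null functor with any functor is null.

For any functorial ideal $\mathbf a$, we have $\mathbf{fa}=\bigoplus_x(x-1)\mathbf a$, where $x$ runs over a basis of $F$. On $c^{\sqcup(\bullet+1)}$, this identifies $\mathbf{fa}$ with $F_{ab}^{\oplus(\bullet+1)}\otimes\mathbf a$, whose first factor is contractible. So $\mathbf{fa}$ is null. Likewise $\mathbf{af}$ is null, and in particular so is $\mathbf f$.

Put $H=\gamma_mR$ and $\mathbf h=\mathbf r_m$. The Magnus map $w\mapsto1\otimes(w-1)$ embeds the set $F/\gamma_2R$ in $P$, and $\gamma_jR/\gamma_{j+1}R$ embeds in $P^{\otimes j}$. These targets are null, so $\lim F/H=1$. By (a), the augmentation ideal $\mathbf f/\mathbf h$ of $F/H$ is null.

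The quotient $\mathbf h^j/\mathbf h^{j+1}$ is a free $\mathbb Z[F/H]$-module on the products $(y_1-1)\cdots(y_j-1)$, with the $y_i$ in a basis of $H$ [Gr]. Hence there is a natural isomorphism
$$
\mathbf f\mathbf h^j/\mathbf h^{j+1}\cong(\mathbf f/\mathbf h)\otimes H_{ab}^{\otimes j}.
$$
This functor is null, so $\mathbf h^{j+1}$ is null for every $j\ge0$.

If $\mathbf a,\mathbf b\subset\mathbf f$ are null, then $\lim(\mathbf a\cap\mathbf b)=0$ and
$$
{\lim}^1(\mathbf a\cap\mathbf b)=\lim(\mathbf a+\mathbf b)\subset\lim\mathbf f=0.
$$
This applies to the numerators in Gruenberg's formulas [Gr]:
$$
H_{2k}(F/H)=\frac{\mathbf h^k\cap\mathbf f\mathbf h^{k-1}\mathbf f}{\mathbf h^k\mathbf f+\mathbf f\mathbf h^k},\qquad
H_{2k+1}(F/H)=\frac{\mathbf f\mathbf h^k\cap\mathbf h^k\mathbf f}{\mathbf h^{k+1}+\mathbf f\mathbf h^k\mathbf f}.
$$
The long exact sequence of limits now gives (b). ∎

### 4.4. The $\mathbf{fr}_\infty$-formulas

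By Hopf's formula, $H_2(F/\gamma_nR)=\gamma_nR/[\gamma_nR,F]$. So for every $G$ without $p$-torsion, Theorems 1 and 4 give
$$
{\lim}^1(\mathbf r_{p^k}\mathbf f+\mathbf f\mathbf r_{p^k})\cong H_{2k+2}(G;\mathbb Z/p)\qquad(k\ge1).
$$
Since $f^{(p)}_{p^2}=z^2+z^{2p}$, Theorems 3 and 4 give, for odd $p$ and the same $G$,
$$
{\lim}^1\big(\mathbf r_2^{(p^2+1)/2}+\mathbf f\,\mathbf r_2^{(p^2-1)/2}\mathbf f\big)\otimes\mathbb Z_{(p)}\cong H_{p^2+2}(G;\mathbb Z/p)\oplus H_{p^2+2p}(G;\mathbb Z/p).
$$
These include the three formulas listed at the end of [GIM, §1.1].
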